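\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title{A short proof of the Lower Bound Theorem for strongly regular CW spheres with up to $2d+1$ vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gr\"unbaum's lower bound on the face numbers of $d$-polytopes with at most $2d$ vertices was proved by Xue, who then extended it to diamond lattices. For strongly regular normal pseudomanifolds, she also described the cases of equality and found the lower bounds for $2d+1$ vertices. We give a short, self-contained proof of all these results, and show that each of them holds for arbitrary diamond lattices. The bound for $2d+1$ vertices and at least $d+3$ facets is obtained from Gr\"unbaum's bound by counting the faces outside one well-chosen facet. This step needs no further induction, no topology, and no appeal to the simplicial Lower Bound Theorem.
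\end{abstract}

\section{Introduction}

How few $k$-faces can a $d$-polytope with a given number of vertices have? For simplicial polytopes the answer is Barnette's Lower Bound Theorem \cite{Bar}, which remains valid for simplicial normal pseudomanifolds \cite{Fog,Kal,Tay}. For general polytopes with $d+s\le 2d$ vertices, Gr\"unbaum \cite[\S10.2]{Gru} conjectured that the minimum is
\[
\phi_k(d+s,d)=\binom{d+1}{k+1}+\binom{d}{k+1}-\binom{d+1-s}{k+1}.
\]
Pineda-Villavicencio, Ugon and Yost \cite{PUY} settled the case of edges, and Xue \cite{Xue21} proved the whole conjecture.

The case of $2d+1$ vertices was solved independently by Pineda-Villavicencio and Yost \cite{PY} for polytopes, and by Xue \cite{Xue24} for strongly regular normal pseudomanifolds. Both proofs are long. The first, which also identifies the minimizers, uses Gale diagrams and treats pyramids over simple polytopes separately. The second applies the simplicial Lower Bound Theorem when all vertices are simple. Otherwise it runs an induction with five cases, one of which has several subcases and depends on a comparison with the bound for $d+2$ facets. The later lower bound theorems for polytopes \cite{PTWY,PW,PWY} take the result for $2d+1$ vertices as an input.

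In this paper we give a simpler proof of the main results of \cite{Xue24}. Let $P$ be a diamond lattice of dimension $d$, for instance the face lattice of a $d$-polytope or of a strongly regular $(d-1)$-pseudomanifold (the definitions are in Section~\ref{sec:basics}). Let $1\le k\le d-1$. We prove the following.
\begin{itemize}
\item If $P$ has $d+s\le 2d$ vertices, then $f_k(P)\ge\phi_k(d+s,d)$; see Theorem~\ref{thm:grunbaum}.
\item If $2\le s\le d$ and equality holds for some $k\le d-2$, then $P$ is the face lattice of a $(d-s)$-fold pyramid over $\Delta^1\times\Delta^{s-1}$; see Theorem~\ref{thm:equality}.
\item If $P$ has $d+2$ facets, then it is the face lattice of a polytope; see Theorem~\ref{thm:polytopal}. If it also has at least $2d+1$ vertices, then
\begin{equation}\label{eq:d+2}
f_k(P)\ge\binom{d+1}{k+1}+\binom{d}{k+1}+\binom{d-1}{k+1}
-\binom{\lceil d/2\rceil}{k+1}-\binom{\lceil d/2\rceil-1}{k+1},
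\end{equation}
and this is sharp for even $d\ge4$; see Theorem~\ref{thm:d+2}.
\item If $P$ has at least $2d+1$ vertices and at least $d+3$ facets, then
\begin{equation}\label{eq:d+3}
f_k(P)\ge\binom{d+1}{k+1}+\binom{d}{k+1}+\binom{d-1}{k},
\end{equation}
and this is sharp for all $d\ge2$; see Theorem~\ref{thm:main}.
\end{itemize}
In \cite{Xue24} only the first item is proved for all diamond lattices; the other three are stated for normal pseudomanifolds.

The main difficulty is \eqref{eq:d+3}, and two observations remove it. First, when $P$ has at least $d+3$ facets, Xue's estimate for the number of $k$-faces outside a facet improves by $\binom{d-2}{k-1}$ for \emph{every} facet (Proposition~\ref{prop:gain}). So there is no need to look for a nonsimple vertex. Second, when $P$ has at least $2d+1$ vertices, every edge lies in a facet that misses at least three vertices (Lemma~\ref{lem:edge}). So we can avoid the facets that miss only one or two vertices, which are what forces the induction in \cite{Xue24}.

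The counting framework is Xue's. Lemmas~\ref{lem:basic} and~\ref{lem:xue} and the induction proving Theorem~\ref{thm:grunbaum} come from \cite{Xue21,Xue24}; we include full proofs. Proposition~\ref{prop:gain} is a quantitative form of the argument used in \cite[\S4]{Xue21} to show that a minimizer has $d+2$ facets. Its cases (a) and (c), and the count in Case~2 of Theorem~\ref{thm:main}, are close to \cite[Prop.~3.5(ii),(iii)]{Xue24}.

\section{Basics on diamond lattices}\label{sec:basics}

A {\bf diamond lattice} is a finite graded lattice in which each interval of length two has exactly four elements. Intervals and duals of diamond lattices are again diamond lattices.

We use the language of polytopes. A diamond lattice $P$ of rank $d+1$ has {\bf dimension} $d$. Its elements of rank $k+1$ are its {\bf $k$-faces}, and $f_k(P)$ is their number. Faces of dimension $0$, $1$, $d-2$ and $d-1$ are {\bf vertices}, {\bf edges}, {\bf ridges} and {\bf facets}. By the diamond property, an edge has exactly two vertices and a ridge lies in exactly two facets. A face {\bf misses} the vertices it does not contain. We identify a face $F$ with the interval $[\hat0,F]$. For a vertex $v$ we write $P/v=[v,\hat1]$. This lattice has dimension $d-1$, and its $(k-1)$-faces are the $k$-faces of $P$ that contain $v$. We call $P$ a {\bf simplex} if it is a Boolean lattice, and $\Delta^a$ denotes the $a$-dimensional simplex.

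A {\bf strongly regular $(d-1)$-pseudomanifold} is a finite pure regular CW complex of dimension $d-1$ in which any two closed cells meet in a closed cell or not at all, and each $(d-2)$-cell lies in exactly two $(d-1)$-cells. Its face poset, with a bottom and a top element added, is a diamond lattice of dimension $d$. Indeed, intervals of length two that end at the top are diamonds by definition, and the others are diamonds in any regular CW complex \cite{Bjo}. Thus our results apply to these complexes, whether or not they are normal.

\begin{lemma}\label{lem:basic}
Let $P$ be a diamond lattice of dimension $d$.
\begin{itemize}
\item[(i)] If $H\not\le G$, then some facet contains $G$ but not $H$, and some vertex lies in $H$ but not in $G$. Hence each face is a meet of facets and is determined by its set of vertices.
\item[(ii)] $f_k(P)\ge\binom{d+1}{k+1}$ for all $k$. If $P$ has only $d+1$ vertices, or only $d+1$ facets, then it is a simplex.
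\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $F$ be maximal among the faces that contain $G$ but not $H$. If $F$ were not a facet, it would be the bottom of a diamond, and so the meet of two larger faces. Both would contain $H$, and hence so would $F$. Thus $F$ is a facet. The claim about vertices is dual.

(ii) This is clear for $d\le0$. Otherwise take a facet $F$ and a vertex $v$ that it misses. By induction on $d$,
\[
f_k(P)\ge f_k(F)+f_{k-1}(P/v)\ge\binom{d}{k+1}+\binom dk=\binom{d+1}{k+1}.
\]
So $P$ has at least $2^{d+1}$ faces. If it has $d+1$ vertices, then by (i) it is the lattice of all sets of vertices. The case of $d+1$ facets is dual.
\end{proof}

From now on $k\ge1$ is fixed, and $\binom nk=0$ for all integers $n<k$. Given $d$, put
\[
\beta_i=\binom{d-i}{k},\qquad
\sigma(r)=\beta_1+\dots+\beta_r=\binom d{k+1}-\binom{d-r}{k+1}.
\]
Then $\phi_k(d+s,d)=\binom{d+1}{k+1}+\sigma(s-1)$, and we use this formula for all $s\ge1$. Apart from Pascal's rule, the only fact we need about these numbers is that $\beta_0\ge\beta_1\ge\dots\ge0$. It implies that $\sigma$ is nondecreasing and concave:
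\begin{equation}\label{eq:concave}
\sigma(p)+\sigma(q)\ge\sigma(j)+\sigma(p+q-j)\qquad\text{whenever } p,q\ge j\ge0.
\end{equation}

\section{Counting faces outside a facet}\label{sec:count}

In this section we prove Gr\"unbaum's bound and then improve the underlying count for lattices with at least $d+3$ facets. Throughout, $P$ is a diamond lattice of dimension $d$.

\begin{lemma}[Xue]\label{lem:xue}
Let $v_0,\dots,v_{m-1}$ be distinct vertices of $P$, and let $C_i$ be the set of faces that contain $v_i$ but none of $v_0,\dots,v_{i-1}$. Then $C_i$ has at least $\beta_i$ faces of dimension $k$. In particular, at least $\beta_0+\sigma(m-1)$ $k$-faces contain one of the $m$ vertices.
\end{lemma}

\begin{proof}
Start with $H=P$. For $j=0,\dots,i-1$ in turn, if $H$ contains $v_j$, replace $H$ by a facet of $H$ that contains $v_i$ but not $v_j$. In the end $\dim H\ge d-i$, and every face of $H$ containing $v_i$ belongs to $C_i$. By Lemma~\ref{lem:basic}(ii), $f_{k-1}(H/v_i)\ge\binom{\dim H}{k}\ge\beta_i$.
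\end{proof}

The next lemma tells us which facet to count from.

\begin{lemma}\label{lem:edge}
If $d\ge2$ and $P$ has $n$ vertices, then every edge lies in a facet that misses at least $(n-2)/(d-1)$ vertices.
\end{lemma}

\begin{proof}
Write the edge as a meet of facets $F_1\wedge\dots\wedge F_r$ with $r$ as small as possible. The dimensions of $F_1,\ F_1\wedge F_2,\ \dots$ decrease strictly from $d-1$ to $1$, so $r\le d-1$. Each of the $n-2$ vertices outside the edge is missed by some $F_j$.
\end{proof}

\begin{theorem}\label{thm:grunbaum}
If $P$ has $d+s$ vertices, then $f_k(P)\ge\phi_k(d+s,d)$.
\end{theorem}

\begin{proof}
We use induction on $d$. Lemma~\ref{lem:basic}(ii) covers $s=1$, and with it $d\le1$. So let $d,s\ge2$. Let $F$ be any facet, and let $m$ be the number of vertices it misses. Then $F$ has $(d-1)+(s-m+1)$ vertices, so $m\le s$ and, by induction,
\[
f_k(F)\ge\binom d{k+1}+\beta_2+\dots+\beta_{s-m+1}.
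\]
Lemma~\ref{lem:xue}, applied to the vertices missed by $F$, gives $\beta_0+\sigma(m-1)$ further $k$-faces. Therefore
\begin{equation}\label{eq:count}
f_k(P)\ge\binom{d+1}{k+1}+\sigma(m-1)+\sigma(s-m+1)-\sigma(1).
\end{equation}
By Lemma~\ref{lem:edge} we may choose $F$ with $m\ge2$. Then \eqref{eq:concave} with $j=1$ shows that the right side is at least $\binom{d+1}{k+1}+\sigma(s-1)$.
\end{proof}

\begin{proposition}\label{prop:gain}
If $P$ has at least $d+3$ facets, then for every facet $F$ the right side of \eqref{eq:count} may be increased by $\beta_1-\beta_2=\binom{d-2}{k-1}$.
\end{proposition}

\begin{proof}
Let $v_0,\dots,v_{m-1}$ be the vertices missed by $F$, and let $C_i$ be as in Lemma~\ref{lem:xue}. It suffices to find one class $C_i$ with at least $\beta_i+\binom{d-2}{k-1}$ faces of dimension $k$. There are at least $d+2$ facets other than $F$, and each lies in one of the classes. So one of the following holds.
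\begin{itemize}
\item[(a)] \emph{$C_0$ contains at least $d+1$ facets.} Then $P/v_0$ is not a simplex, so it has at least $d+1$ vertices. Hence $f_{k-1}(P/v_0)\ge\binom dk+\binom{d-2}{k-1}$. This is the vertex count if $k=1$, and follows from Theorem~\ref{thm:grunbaum} if $k\ge2$.

\item[(b)] \emph{$C_1$ contains two facets $G$ and $G'$.} By Lemma~\ref{lem:basic}(i) for $P/v_1$, some edge $e$ through $v_1$ lies in $G'$ but not in $G$. The intervals $[v_1,G]$ and $[e,G']$ are disjoint subsets of $C_1$, of lengths $d-1$ and $d-2$. By Lemma~\ref{lem:basic}(ii) they contain at least $\beta_1$ and $\binom{d-2}{k-1}$ $k$-faces of $P$, respectively.

\item[(c)] \emph{$C_i$ contains a facet $G$ for some $i\ge2$.} Then $[v_i,G]\subseteq C_i$, and this interval contains at least $\beta_1\ge\beta_i+(\beta_1-\beta_2)$ $k$-faces of $P$. \qedhere
\end{itemize}
\end{proof}

\section{Lattices with $d+2$ facets}\label{sec:d+2}

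This section treats the equality case of Theorem~\ref{thm:grunbaum} and the bound \eqref{eq:d+2}. It is not needed for the proof of \eqref{eq:d+3}. For $1\le a\le b$ with $a+b\le d$, let $Q(a,b)$ be the $(d-a-b)$-fold pyramid over $\Delta^a\times\Delta^b$. It is a $d$-polytope with $d+2$ facets.

The following theorem is classical for polytopes \cite[\S6.1]{Gru}, and is \cite[Thm.~3.10]{Xue24} for normal pseudomanifolds. Bagchi and Datta \cite{BD98,BD23} have closely related classifications of simplicial and cellular pseudomanifolds with few vertices.

\begin{theorem}\label{thm:polytopal}
A diamond lattice of dimension $d$ with $d+2$ facets is the face lattice of some $Q(a,b)$.
\end{theorem}

\begin{proof}
We work in the dual lattice, whose vertex set $V$ has $d+2$ elements. Each facet has at least $d$ vertices, so it misses one or two. Let $T$ be the set of vertices $t$ for which $V\setminus\{t\}$ is a facet. Let $\Gamma$ be the graph whose edges are the pairs $\{x,y\}$ for which $V\setminus\{x,y\}$ is a facet. No facet contains another, so we may regard $\Gamma$ as a graph on $V\setminus T$. By Lemma~\ref{lem:edge} it has at least one edge.

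Suppose that a triple in $V\setminus T$ contains an edge $\{x,y\}$ of $\Gamma$. The facet $V\setminus\{x,y\}$ is a simplex by Lemma~\ref{lem:basic}(ii), so the complement of the triple is a ridge. This ridge lies in exactly two facets, so the triple contains exactly two edges of $\Gamma$. Thus every triple spans an even number of edges.

It is well known that such a graph is complete bipartite. Indeed, let $A\neq\emptyset$ be the set of neighbors of an endpoint $u$ of some edge, and let $B$ consist of the remaining vertices of $\Gamma$, including $u$. The triple $\{u,x,y\}$ shows that $x$ and $y$ are adjacent if and only if exactly one of them is in $A$. Moreover $|A|,|B|\ge2$. For if one part were $\{x\}$, every facet containing $x$ would have the form $V\setminus\{t\}$ with $t\in T$. It would then contain the other part, contrary to Lemma~\ref{lem:basic}(i).

So the facets are the complements of the elements of $T$ and of the pairs that meet both $A$ and $B$. These are the vertex--facet incidences of the $|T|$-fold pyramid over the free sum $\Delta^{|A|-1}\oplus\Delta^{|B|-1}$, which is dual to $Q(a,b)$ with $\{a,b\}=\{|A|-1,|B|-1\}$. By Lemma~\ref{lem:basic}(i), these incidences determine the lattice.
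\end{proof}

Next we compute the face numbers of $Q(a,b)$. Put $y=1+x$. The nonempty faces of $\Delta^a\times\Delta^b$ are products of nonempty faces, and taking a pyramid multiplies the polynomial $\sum_F x^{\dim F+1}$ by $y$. So for $Q(a,b)$ this polynomial is
\[
y^{d-a-b}\Bigl(1+\frac{(y^{a+1}-1)(y^{b+1}-1)}{x}\Bigr)
=y^{d+1}+x\sum_{i=1}^a\sum_{j=1}^b y^{d+1-i-j}.
\]
Hence $Q(a,b)$ has $d+1+ab$ vertices, and
\begin{equation}\label{eq:Q}
f_k(Q(a,b))=\binom{d+1}{k+1}+\sum_{i=1}^a\sum_{j=1}^b\beta_{i+j-1}.
\end{equation}
In particular, $Q(1,s-1)$ attains the bound $\phi_k(d+s,d)$ for $2\le s\le d$.

\begin{theorem}\label{thm:equality}
Let $P$ be a diamond lattice of dimension $d$ with $d+s$ vertices, where $2\le s\le d$. If $f_k(P)=\phi_k(d+s,d)$ for some $1\le k\le d-2$, then $P$ is the face lattice of $Q(1,s-1)$.
\end{theorem}

\begin{proof}
Since $P$ is not a simplex, it has at least $d+2$ facets. If it had more, Proposition~\ref{prop:gain} would add $\binom{d-2}{k-1}>0$ to the bound in Theorem~\ref{thm:grunbaum}. So $P$ is the face lattice of some $Q(a,b)$, and $ab=s-1$. By \eqref{eq:Q},
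\[
0=f_k(P)-\phi_k(d+s,d)=\sum_{i=1}^a\sum_{j=1}^b\bigl(\beta_{i+j-1}-\beta_{(i-1)b+j}\bigr).
\]
All terms are nonnegative. If $a\ge2$, then $b\ge2$, and the term with $(i,j)=(2,1)$ is at least $\beta_2-\beta_3=\binom{d-3}{k-1}>0$. Hence $a=1$.
\end{proof}

The next lemma gives the ordering of polytopes with $d+2$ facets found in \cite[Thm.~4.1]{Xue24}.

\begin{lemma}\label{lem:order}
If $a\le a'$ and $ab\le a'b'$, then $f_k(Q(a,b))\le f_k(Q(a',b'))$.
\end{lemma}

\begin{proof}
For $r\ge1$, the number $\beta_r$ occurs $\mu(r)=\max\{0,\min\{r,a,a+b-r\}\}$ times in \eqref{eq:Q}. Define $\mu'$ in the same way for $(a',b')$. If $\mu'\ge\mu$ everywhere, we are done. Otherwise let $t$ be the least index with $\mu'(t)<\mu(t)$. Since $a\le a'$, this forces $a'+b'-t<\min\{t,a'\}$. So from $t$ on, $\mu'$ drops by one at each step until it reaches $0$, while $\mu$ never drops by more than one. Thus $\mu'-\mu$ is nonnegative before $t$ and nonpositive from $t$ on. As the $\beta_r$ are nonincreasing,
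\[
\sum_r\bigl(\mu'(r)-\mu(r)\bigr)\beta_r\ \ge\ \beta_t\sum_r\bigl(\mu'(r)-\mu(r)\bigr)=\beta_t\,(a'b'-ab)\ge0. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:d+2}
A diamond lattice $P$ of dimension $d$ with $d+2$ facets and at least $2d+1$ vertices satisfies \eqref{eq:d+2}. For even $d\ge4$, the polytope $Q(2,d/2)$ has $2d+1$ vertices and attains this bound for every $k$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:polytopal}, $P$ is the face lattice of some $Q(a,b)$ with $ab\ge d$. Since $b<d$, we have $a\ge2$, and so $d\ge4$. Put $c=\lfloor d/2\rfloor$. By Lemma~\ref{lem:order} and \eqref{eq:Q},
\[
f_k(P)\ge f_k(Q(2,c))=\binom{d+1}{k+1}+\sigma(c)+\sigma(c+1)-\sigma(1),
\]
which is the right side of \eqref{eq:d+2}. Finally, $Q(2,c)$ has $d+1+2c$ vertices.
\end{proof}

With exactly $2d+1$ vertices we have $ab=d$, so $d$ must be composite. Lemma~\ref{lem:order} then gives the exact minimum for odd $d$ as well: it is attained by $Q(a,d/a)$, where $a$ is the least prime factor of $d$.

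\section{Lattices with at least $d+3$ facets}\label{sec:d+3}

We first recall the extremal example. Let $d\ge2$, and cut off one vertex of the square in $Q(1,1)$, the $(d-2)$-fold pyramid over a square. This vertex lies in exactly $d$ edges, so the new facet is a simplex. The cut adds $d-1$ vertices and $\binom d{k+1}$ faces of each dimension $k\ge1$. The resulting polytope is called the pentasm in \cite{PUY} and $\nabla$ in \cite{Xue24}. It has $2d+1$ vertices and $d+3$ facets, and by \eqref{eq:Q} it attains equality in \eqref{eq:d+3}.

\begin{theorem}\label{thm:main}
Let $P$ be a diamond lattice of dimension $d$ with at least $2d+1$ vertices and at least $d+3$ facets. Then for $1\le k\le d-1$,
\[
f_k(P)\ge f_k(\nabla)=\binom{d+1}{k+1}+\binom d{k+1}+\binom{d-1}{k}.
\]
\end{theorem}

\begin{proof}
Let $P$ have $d+s$ vertices. Since $s\ge d+1$, we have $\sigma(s-2)=\binom d{k+1}$. So we must show that
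\begin{equation}\label{eq:goal}
f_k(P)\ge\binom{d+1}{k+1}+\sigma(s-2)+\beta_1.
\end{equation}
Call a facet {\bf small} if it misses at least three vertices. Since $(2d-1)/(d-1)>2$, Lemma~\ref{lem:edge} shows that every edge lies in a small facet.

\medskip\noindent
\emph{Case 1: some small facet has more than $d$ vertices.} The number $m$ of vertices it misses satisfies $m-1\ge2$ and $s-m+1\ge2$. By Proposition~\ref{prop:gain} and \eqref{eq:concave} with $j=2$,
\[
f_k(P)\ge\binom{d+1}{k+1}+\sigma(2)+\sigma(s-2)-\sigma(1)+(\beta_1-\beta_2).
\]
Since $\sigma(2)-\sigma(1)=\beta_2$, this is \eqref{eq:goal}.

\medskip\noindent
\emph{Case 2: every small facet has exactly $d$ vertices.} Take a small facet $F$ and a vertex $u$ of $F$. By Lemma~\ref{lem:basic}(i) for $P/u$, some edge through $u$ is not in $F$. Let $G$ be a small facet containing this edge. Let $p$ be the number of vertices in neither $F$ nor $G$, and $q$ the number in $G$ but not in $F$. Then $p+q=s$ and $q\ge1$. Also $p\ge2$, because $F$ and $G$ share $u$ and so cover at most $2d-1$ vertices. Consider three disjoint families of $k$-faces:
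\begin{itemize}
\item those of $F$, at least $\binom d{k+1}$ by Lemma~\ref{lem:basic}(ii);
\item those containing one of the $p$ vertices, at least $\beta_0+\sigma(p-1)$ by Lemma~\ref{lem:xue};
\item those of $G$ containing one of the $q$ vertices, at least $\beta_1+\dots+\beta_q=\sigma(q)$ by Lemma~\ref{lem:xue} applied to $G$, which has dimension $d-1$.
\end{itemize}
Adding these and using \eqref{eq:concave} with $j=1$, we get
\[
f_k(P)\ge\binom{d+1}{k+1}+\sigma(p-1)+\sigma(q)\ge\binom{d+1}{k+1}+\sigma(1)+\sigma(s-2),
\]
which is again \eqref{eq:goal}.
\end{proof}

\section{Concluding remarks}

The proof of \eqref{eq:goal} in Case~1 does not use the assumption $s\ge d+1$. It applies to any diamond lattice with $d+s$ vertices, at least $d+3$ facets, and a facet that misses between $3$ and $s-1$ vertices. For $3\le s\le d$, the right side of \eqref{eq:goal} is exactly the refined bound that Pineda-Villavicencio, Wang and Yost \cite{PWY} proved for all polytopes with $d+s$ vertices and at least $d+3$ facets.

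Two further results are known for polytopes and are not addressed here. For $d\ge4$, the pentasm is the only polytope that attains equality in \eqref{eq:d+3} for some $1\le k\le d-2$ \cite{PY}. Also, the sharp bounds for polytopes with at least $d+3$ facets are known for up to $3d-1$ vertices \cite{PTWY,PW}. It would be interesting to know whether these statements hold for all diamond lattices, and whether they too have short counting proofs.

\end{document}
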